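\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[english]{babel}
\usepackage{indentfirst}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}

\title{A short proof that EMSO(FO$^2$) convergence law fails\\ for all dense random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
{\bf Abstract}
\end{center}

Akhmejanova and Zhukovskii found an existential monadic second order sentence with two first order variables whose probability on $G(n,p)$ has no limit, whatever the constant $p\in(0,1)$. We give a short self-contained proof of their theorem. The proof also shows that this probability has lower limit $0$ and upper limit $1$.

\vspace{0.5cm}

\section{Introduction}
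\label{sec:intro}

An {\it existential monadic second order} (EMSO) sentence about graphs has the form $\exists X_1\ldots\exists X_m\,\psi$. Here $X_1,\ldots,X_m$ range over sets of vertices, and $\psi$ is a first order (FO) formula built from adjacency $\sim$, equality and the predicates $X_i$ (see~\cite{Libkin}). The sentence belongs to EMSO(FO$^2$) if $\psi$ uses only two vertex variables, each of which may be quantified many times. As usual, $G(n,p)$ denotes the random graph on $[n]=\{1,\ldots,n\}$ whose edges appear independently with probability $p$. It obeys the {\it convergence law} for a logic if the probability of each sentence of this logic has a limit as $n\to\infty$. It obeys the {\it 0-1 law} if, in addition, all these limits lie in $\{0,1\}$.\\

The graph $G(n,1/2)$ obeys the FO 0-1 law~\cite{Fagin,Glebskii}. Even convergence fails for monadic second order logic (Kaufmann and Shelah~\cite{KS}) and for its existential fragment (Le Bars~\cite{LeBars}). Le Bars expected the 0-1 law to survive in EMSO(FO$^2$). Zhukovskii~\cite{Z} showed that this logic has no convergence law when $p\in\{\frac{3-\sqrt5}{2},\frac{\sqrt5-1}{2}\}$. Popova and Zhukovskii~\cite{PZ} did the same for $p=1/2$, refuting the conjecture, and for a dense set of other values. Finally, Akhmejanova and Zhukovskii~\cite{AZ} covered all constant $p$ with a single sentence, which we now recall.\\

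By a {\it tuple} we mean $\cX=(X_1,x_1,X_2,x_2,X_3,x_3)$, where the {\it parts} $X_1,X_2,X_3\subset[n]$ are disjoint and each {\it root} $x_i$ lies in $X_i$. Two vertices from different parts form a {\it cross pair}. The tuple is {\it special} in $G(n,p)$ if
\begin{itemize}
\item the cross pairs that are edges are precisely $x_1x_2$, $x_1x_3$ and $x_2x_3$ (we denote this event by $\cN_{\cX}$),
\item every vertex outside $X_1\cup X_2\cup X_3$ has neighbors in all three parts.
\end{itemize}
Let $X(k,\ell,m)$ count the special tuples with $|X_1|=k$, $|X_2|=\ell$, $|X_3|=m$.

\begin{theorem}\label{th:main}
Fix $p\in(0,1)$ and set $P_n={\sf P}(\exists k,\ell,m\,\,X(k,\ell,m)>0)$. Then $P_n$ has no limit. More precisely, $\liminf_{n\to\infty} P_n=0$ and $\limsup_{n\to\infty} P_n=1$.
\end{theorem}

The first assertion is \cite[Theorem 1]{AZ}, where the upper limit is only shown to be positive. As observed there, the existence of a special tuple is an EMSO(FO$^2$) property. Indeed, after $\exists X_1\exists X_2\exists X_3$, write the conjunction of the following formulas over all $i,j,l$ with $\{i,j,l\}=\{1,2,3\}$:
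\begin{gather*}
\forall x\,\,\neg[X_i(x)\wedge X_j(x)],\qquad\qquad
\exists x\exists y\,\,[X_i(x)\wedge X_j(y)\wedge x\sim y],\\
\exists x\forall y\,\,\Bigl(\bigl[X_i(y)\wedge\exists x\,([X_j(x)\vee X_l(x)]\wedge x\sim y)\bigr]\Rightarrow y=x\Bigr),\\
\forall x\,\,\bigl[X_1(x)\vee X_2(x)\vee X_3(x)\vee\exists y\,(X_i(y)\wedge x\sim y)\bigr].
\end{gather*}

We keep the plan of~\cite{PZ,AZ}: the first moment method along one sequence of values of $n$, and the second moment method along another. The two sequences, the computations (\ref{eq:exact}), (\ref{eq:mu}) and the observation (\ref{eq:inside}) below are taken from~\cite{AZ}. The function $h$ of Section~\ref{sec:exp} occurs, up to scaling, in both papers. The proof is simplified in two places.

First, an extension property excludes tuples with a small part. For the remaining sizes, the expectation is compared directly with a product of three Poisson weights, which can be summed at once. This replaces the maximization of a function of three variables.

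Second, all pairs of tuples with a large intersection are handled by one inequality (Lemma~\ref{lm:new}). It says that each vertex which must be moved to turn one tuple into the other costs a factor exponentially small in the size of the parts. The second moment thus reduces to two geometric sums, in place of the four cases and three auxiliary lemmas of~\cite{AZ}.

Section~\ref{sec:exp} contains the estimates of the expectation. The lower limit is found in Section~\ref{sec:small}, and the upper limit in Section~\ref{sec:large}.

\section{Expectation}
\label{sec:exp}

Throughout the paper,
$$
q=1-p,\qquad n=\lfloor tq^{-t}\rfloor,\qquad t\to\infty,
$$
and implicit constants depend only on $p$. We will see that $P_n\to0$ along $t\in\mathbb{N}+\frac12$, while $P_n\to1$ along $t\in\mathbb{N}$.

The two conditions defining a special tuple concern disjoint sets of pairs. So, for positive integers $k_1,k_2,k_3$ with sum $s\leq n$,
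\begin{equation}\label{eq:exact}
{\sf E}X(k_1,k_2,k_3)=\frac{n!}{(n-s)!}\,p^3q^{k_1k_2+k_1k_3+k_2k_3-3}\prod_{i=1}^3\frac{(1-q^{k_i})^{n-s}}{(k_i-1)!}.
\end{equation}
Set $h(d)=q^d-1-d\ln q$. This function is convex, vanishes at $0$ and is positive elsewhere.

\begin{lemma}\label{lm:exp}
Write $k_i=t+d_i$ and $D=|d_1|+|d_2|+|d_3|$. Uniformly over all sizes with $d_1,d_2,d_3\geq-\sqrt t$ and $D\geq1$,
$$
{\sf E}X(k_1,k_2,k_3)\leq\exp\biggl(-t\sum_{i=1}^3h(d_i)+O(D\sqrt t)\biggr)\prod_{i=1}^3\frac{e^{-t}\,t^{k_i}}{(k_i-1)!}.
$$
\end{lemma}

\begin{proof}
Since $n!/(n-s)!\leq t^sq^{-ts}$ and $1-x\leq e^{-x}$, formula (\ref{eq:exact}) gives
\begin{equation}\label{eq:crude}
{\sf E}X(k_1,k_2,k_3)\leq q^{\sum_{i<j}k_ik_j-ts-3}\prod_{i=1}^3\frac{t^{k_i}}{(k_i-1)!}\,e^{-(n-s)q^{k_i}}.
\end{equation}
The lower bound on the $d_i$ implies $d_id_j\geq-\sqrt t\,(|d_i|+|d_j|)$. Hence
$$
\sum_{i<j}k_ik_j-ts=t\sum_id_i+\sum_{i<j}d_id_j\geq t\sum_id_i-2D\sqrt t.
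$$
Also, $n>tq^{-t}-1$ and $s\leq 3t+D$, so
$$
(n-s)q^{k_i}\geq tq^{d_i}-(3t+D+1)q^{t-\sqrt t}=tq^{d_i}-o(D).
$$
Substitute both bounds into (\ref{eq:crude}) and use the identity $q^{td}e^{-tq^d}=e^{-t}e^{-th(d)}$.
\end{proof}

\section{A sequence of small probabilities}
\label{sec:small}

We first dispose of the sizes below $t-\sqrt t$, by the union bound commonly used to verify extension axioms (cf.~\cite{Fagin}).

\begin{lemma}\label{lm:ext}
With probability $1-o(1)$, no special tuple has a part of size less than $t-\sqrt t$.
\end{lemma}

\begin{proof}
Take a non-empty set $A$ with $|A|<t-\sqrt t$ and distinct vertices $x,y\notin A$. Call a vertex outside $A\cup\{x,y\}$ a {\it witness} for $(A,x,y)$ if it is adjacent to $x$ and $y$ and has no neighbors in $A$. The probability that some such triple has no witness is at most
$$
n^{t+2}\bigl(1-p^2q^{t-\sqrt t}\bigr)^{n-t-2}\leq\exp\Bigl(O(t^2)-(1-o(1))\,p^2\,t\,q^{-\sqrt t}\Bigr)=o(1).
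$$
On the other hand, if a tuple is special, then $(X_1,x_2,x_3)$ has no witness. Indeed, having no neighbors in $X_1$, a witness would lie in $X_2\setminus\{x_2\}$ or in $X_3\setminus\{x_3\}$. Its edge to $x_3$ or to $x_2$, respectively, would then be forbidden. The parts $X_2$ and $X_3$ are treated symmetrically.
\end{proof}

Now let $t\in\mathbb{N}+\frac12$. Then $|d_i|\geq\frac12$ for every integer $k_i$, and so $D\geq\frac32$. By convexity, $h(d_i)\geq c|d_i|$, where $c=2\min\{h(\frac12),h(-\frac12)\}>0$. For large $t$, the exponential factor in Lemma~\ref{lm:exp} is therefore at most $e^{-(c-o(1))tD}\leq e^{-ct}$. Lemma~\ref{lm:ext} and Markov's inequality yield
$$
P_n\leq o(1)+e^{-ct}\biggl(\sum_{k\geq1}\frac{e^{-t}\,t^k}{(k-1)!}\biggr)^3=o(1)+t^3e^{-ct}=o(1).
$$

\section{A sequence of large probabilities}
\label{sec:large}

From now on, $t=k$ is an integer, and all parts of all tuples have size $k$. The number of tuples is $M=\frac{k^3\,n!}{(k!)^3(n-3k)!}$, and each event $\cN_\cX$ has probability $\rho=p^3q^{3k^2-3}$. Set $Z=X(k,k,k)$ and $\mu={\sf E}Z$. Since $nq^k=k+O(q^k)$, we obtain from (\ref{eq:exact}) and Stirling's formula that
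\begin{equation}\label{eq:mu}
\mu\sim M\rho\,e^{-3k}\sim\left(\frac pq\cdot\frac{k^{k+1}e^{-k}}{k!}\right)^3\sim\left(\frac pq\right)^3\left(\frac{k}{2\pi}\right)^{3/2}\to\infty.
\end{equation}

\subsection{Second moment}

For tuples $\cX$ and $\cY$ with parts $X_i$ and $Y_i$, put
$$
U=X_1\cup X_2\cup X_3,\qquad V=Y_1\cup Y_2\cup Y_3,\qquad r=|U\cap V|.
$$
The number of cross pairs of $\cY$ that lie inside $U$ equals
\begin{equation}\label{eq:inside}
\sum_{i<j}|Y_i\cap U|\,|Y_j\cap U|\leq\frac{r^2}{3}.
\end{equation}
The second moment ${\sf E}Z^2$ is the sum of ${\sf P}(\cX\text{ and }\cY\text{ are special})$ over all ordered pairs $(\cX,\cY)$. Write ${\sf E}Z^2=S_1+S_2$, where $S_1$ collects the pairs with $r\leq k/2$ and $S_2$ those with $r>k/2$.

\subsection{Small intersections}

Let $r\leq k/2$. Any two of the six parts $X_i,Y_j$ together contain at least $3k/2$ vertices. By the Bonferroni inequality, a given vertex outside $U\cup V$ has neighbors in all six parts with probability at most $1-6q^k+15q^{3k/2}$. Hence all vertices outside $U\cup V$ have this property with probability at most
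$$
\bigl(1-6q^k+15q^{3k/2}\bigr)^{n-6k}\sim e^{-6k}.
$$
This event is independent of $\cN_\cX\cap\cN_\cY$.

Among the cross pairs common to $\cX$ and $\cY$, the event $\cN_\cY$ prescribes at most $r^2/3$ non-edges, by (\ref{eq:inside}). It prescribes at most $r$ edges, since they belong to a triangle and lie inside $U\cap V$. Consequently,
$$
{\sf P}(\cN_\cX\cap\cN_\cY)\leq\rho^2p^{-r}q^{-r^2/3}\leq\rho^2\bigl(pq^{k/6}\bigr)^{-r}.
$$
Finally, the proportion of pairs $(\cX,\cY)$ with a given $r$ is at most $\binom{3k}{r}(3k/n)^r\leq(9k^2/n)^r$. Thus
\begin{equation}\label{eq:S1}
S_1\leq(1+o(1))M^2\rho^2e^{-6k}\sum_{r\geq0}\left(\frac{9k^2}{npq^{k/6}}\right)^r=(1+o(1))\mu^2,
\end{equation}
because the ratio of the geometric series is $O(kq^{5k/6})=o(1)$.

\subsection{Large intersections}

Let $r>k/2$. Now we retain only $\cN_\cX\cap\cN_\cY$ and the independent event that every vertex outside $U\cup V$ has neighbors in $X_1$, $X_2$ and $X_3$. The latter has probability at most $(1-q^k)^{3(n-6k)}\sim e^{-3k}$. By symmetry and (\ref{eq:mu}), for any fixed $\cX$,
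\begin{equation}\label{eq:S2start}
S_2\leq(1+o(1))\,\mu\sum_{\cY:\,r>k/2}{\sf P}(\cN_\cY\mid\cN_\cX).
\end{equation}

We measure the distance from $\cX$ to $\cY$ by two numbers. Let $L_i$ be the largest of the sets $X_i\cap Y_1$, $X_i\cap Y_2$, $X_i\cap Y_3$ (with ties broken by the index), and let $B_i$ be the union of the other two. Put
$$
a=|U\setminus V|=|V\setminus U|=3k-r,\qquad b=|B_1|+|B_2|+|B_3|.
$$
Informally, $a$ vertices are replaced and $b$ vertices change their part. Call a cross pair of $\cY$ {\it new} if it is not a cross pair of $\cX$.

\begin{lemma}\label{lm:new}
If $r>k/2$, then there are at least $ka+k(a+b)/9$ new pairs.
\end{lemma}

\begin{proof}
By (\ref{eq:inside}), at least $3k^2-r^2/3=ka+ar/3$ cross pairs of $\cY$ do not lie inside $U$, and all of them are new. Inside $U$, the pairs between $L_i$ and $B_i$ are new for each $i$. So there are at least $ka+T$ new pairs, where
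$$
T=\frac{ar}{3}+\sum_{i=1}^3|L_i||B_i|.
$$
Since $r>k/2$, we have $6T\geq ka$. Since $3|L_i|\geq|X_i\cap V|\geq k-a$ and $b\leq r$, we also have $3T\geq ar+(k-a)b\geq kb$. Adding these bounds gives $9T\geq k(a+b)$.
\end{proof}

The new pairs are independent of $\cN_\cX$, and $\cN_\cY$ requires all but at most three of them to be non-edges. Hence
$$
{\sf P}(\cN_\cY\mid\cN_\cX)\leq q^{ka+k(a+b)/9-3}.
$$
Given $a$ and $b$, the tuple $\cY$ is determined by
\begin{itemize}
\item the set $U\setminus V$: at most $(3k)^a$ choices;
\item the vertices of $V\setminus U$, each with the index of its part in $\cY$: at most $(3n)^a$ choices;
\item the vertices of $B_1\cup B_2\cup B_3$, each with the index of its part in $\cY$: at most $(9k)^b$ choices;
\item for each $i$, the index of the part of $\cY$ that receives the rest $L_i$ of $X_i$: at most $27$ choices in total;
\item the roots: $k^3$ choices.
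\end{itemize}
As $nq^k\leq k$, the tuples with $(a,b)\neq(0,0)$ contribute to the sum in (\ref{eq:S2start}) at most
$$
27k^3q^{-3}\sum_{(a,b)\neq(0,0)}\bigl(9k^2q^{k/9}\bigr)^{a+b}=O\bigl(k^5q^{k/9}\bigr)=o(1).
$$
If $a=b=0$, then $\cY$ has the same parts as $\cX$, up to their order. In this case $\cN_\cY$ is compatible with $\cN_\cX$ only if the roots are the same as well, which leaves $6$ tuples. We conclude that
\begin{equation}\label{eq:S2}
S_2\leq(6+o(1))\mu.
\end{equation}

\subsection{Final steps}

Chebyshev's inequality, together with (\ref{eq:mu}), (\ref{eq:S1}) and (\ref{eq:S2}), gives
$$
1-P_n\leq{\sf P}(Z=0)\leq\frac{S_1+S_2}{\mu^2}-1\leq o(1)+\frac{6+o(1)}{\mu}=o(1).
$$
Thus $P_n\to1$ along $t\in\mathbb{N}$. By Section~\ref{sec:small}, $P_n\to0$ along $t\in\mathbb{N}+\frac12$. This proves Theorem~\ref{th:main}.\qed

\begin{thebibliography}{9}

\bibitem{AZ} M. Akhmejanova, M. Zhukovskii, {\it EMSO(FO$^2$) 0-1 law fails for all dense random graphs}, arXiv:2106.13968, 2021.

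\bibitem{Fagin} R. Fagin, {\it Probabilities on finite models}, J. Symbolic Logic {\bf 41} (1976) 50--58.

\bibitem{Glebskii} Y.V. Glebskii, D.I. Kogan, M.I. Liogon'kii, V.A. Talanov, {\it Range and degree of realizability of formulas in the restricted predicate calculus}, Cybernetics {\bf 5} (1969) 142--154.

\bibitem{KS} M. Kaufmann, S. Shelah, {\it On random models of finite power and monadic logic}, Discrete Math. {\bf 54} (1985) 285--293.

\bibitem{LeBars} J.-M. Le Bars, {\it The 0-1 law fails for monadic existential second-order logic on undirected graphs}, Information Processing Letters {\bf 77} (2001) 43--48.

\bibitem{Libkin} L. Libkin, {\it Elements of Finite Model Theory}, Springer, 2004.

\bibitem{PZ} S. Popova, M. Zhukovskii, {\it Existential monadic second order logic of undirected graphs: a disproof of the Le Bars conjecture}, arXiv:1807.01794, 2018.

\bibitem{Z} M. Zhukovskii, {\it Logical laws for short existential monadic second order sentences about graphs}, arXiv:1712.06168, 2017.

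\end{thebibliography}

\end{document}
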